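# Gal's conjecture on dense flag 3-manifolds, and the sharp threshold in all odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every $n$, a flag triangulation of a closed 3-manifold with $n$ vertices and more than $(n^2+2n+17)/4$ edges is a join of two cycles. This settles a conjecture of Gal, which Adamaszek and Hladký proved for sufficiently large $n$. It also completes the characterization of the $f$-vectors of flag 3-spheres. In every odd dimension at least 3, and for large $n$, we determine the exact maximum number of edges of a flag homology manifold that is not a join of cycles. This shows that a threshold conjectured by Adamaszek and Hladký is slightly too small from dimension 5 on, and proves the corrected conjecture.

## 1. Introduction

A simplicial complex is *flag* if its faces are the cliques of its graph. We write $f_i$ for the number of $i$-dimensional faces and $n=f_0$. A triangulated closed 3-manifold has $f_2=2(f_1-n)$ and $f_3=f_1-n$. Its face numbers are therefore determined by
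$$\gamma_1=n-8,\qquad \gamma_2=f_1-5n+16 .$$
The join of cycles of lengths $a+4$ and $b+4$ has $(\gamma_1,\gamma_2)=(a+b,ab)$.

Gal [5, Conjecture 3.2.2] conjectured that a flag generalized homology 3-sphere with $\gamma_2>(\gamma_1-1)^2/4$ is a join of two cycles. The inequality is equivalent to $f_1>(n^2+2n+17)/4$. Generalized homology 3-spheres are closed 3-manifolds.

### Previous results

In dimension three the following was known.

- Flag generalized homology 3-spheres satisfy $\gamma_2\ge0$ (Davis and Okun [4]; see [5, Corollary 2.2.3]) and $\gamma_2\le\gamma_1^2/4$ (Gal [5]).
- Murai and Nevo [6] verified Gal's conjecture for order complexes.
- Adamaszek and Hladký [2] proved it for all closed flag 3-manifolds with $n\ge n_0$, where $n_0$ is an unspecified large constant.
- Zheng [8] proved, for all $n$, that the balanced join of two cycles is the unique flag 3-manifold with the most edges.

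In dimension $2s-1$, the balanced join of $s$ cycles maximizes $f_1$ for large $n$ (Adamaszek [1]). For large $n$ it is in fact the unique maximizer of all face numbers (Adamaszek and Hladký [3]). Zheng [8, 9] proved this for all $n$ when $s=3$. For $s=2,3$ she also showed [9] that, for some constant $b>0$, a flag manifold whose number of facets is within $bn^{s-1}$ of the maximum is a join of cycles.

Adamaszek and Hladký [2, Conjecture 5.1] conjectured that, for large $n$, a flag $(2s-1)$-manifold is a join of $s$ cycles whenever
$$f_1>\frac{s-1}{2s}\,n^2+\frac{s-1}{s}\,n+\frac{7s+3}{2s}. \tag{1}$$

### New results

**Theorem 1.** *Let $M$ be a flag triangulation of a closed 3-manifold, with any number $n$ of vertices. If $f_1>\frac14(n^2+2n+17)$, then $M$ is a join of two cycles.*

The bound is sharp for every $n\ge11$; see Section 4.

**Corollary 2.** *A pair of integers $(\gamma_1,\gamma_2)$ comes from a flag triangulation of $S^3$ if and only if*

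- *$\gamma_1\ge0$ and $0\le\gamma_2\le(\gamma_1-1)^2/4$, or*
- *$(\gamma_1,\gamma_2)=(a+b,ab)$ for some integers $a,b\ge0$.*

*The same holds for flag generalized homology 3-spheres.*

Necessity follows from Theorem 1 and the Davis–Okun inequality. Gal realized all these pairs by flag 3-spheres [5, Theorem 3.2.1].

For higher dimensions we need a construction. Take cycles $C_1,\dots,C_s$ of length at least 4. For $i=1,2$ take a path $P_i\subset C_i$ with $3\le|P_i|<|C_i|$, where $|\cdot|$ counts vertices. In the graph of $C_1*\dots*C_s$, delete all edges between interior vertices of $P_1$ and interior vertices of $P_2$. Then add a vertex with neighbourhood $P_1\cup P_2\cup C_3\cup\dots\cup C_s$. We call the clique complex of the resulting graph a *modified join*.

**Theorem 3.** *Let $s\ge2$ and $0<\eta<1$, and let $n$ be sufficiently large. Every flag homology $(2s-1)$-manifold with $n$ vertices and*
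$$f_1\ge \frac{s-1}{2s}\,n^2+n-(2-\eta)\frac ns$$
*is a join of $s$ cycles or a modified join.*

The threshold (1) lies about $n/s$ below the maximum of $f_1$, so Theorem 3 covers a range almost twice as long. It goes beyond [2] already for $s=2$.

Let $t_s(n)$ be the number of edges of the balanced complete $s$-partite graph on $n$ vertices.

**Corollary 4.** *Let $s\ge2$ and let $n$ be sufficiently large. The maximum number of edges of an $n$-vertex flag homology $(2s-1)$-manifold that is not a join of $s$ cycles is exactly $t_s(n+1)+4$. It is attained by a sphere.*

If $s$ divides $n+1$, this number exceeds the right side of (1) by $1-2/s$. So the conjecture with threshold (1) is false for every $s\ge3$. It becomes true when $7s+3$ is replaced by $9s-1$.

The proof of Theorem 1 is elementary. It starts from Zheng's edge count at a vertex of maximum degree [8, Section 3], and the main new step is Lemma 7. The proof of Theorem 3 starts from the stability method and the van Kampen–Flores obstruction, as in [2, 3]. It then uses a random facet to reduce to a single exceptional vertex.

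**Notation.** We identify a vertex set with the subcomplex it induces. We write $e(X)$ for the number of edges inside $X$, and $e(X,Y)$ for the number between $X$ and $Y$. In a flag complex, the link $\operatorname{lk}\rho$ of a face $\rho$ is the subcomplex induced on the common neighbours of $\rho$.

## 2. Proof of Theorem 1

In a closed flag 3-manifold:

- the link of a triangle consists of two vertices;
- the link of an edge is a chordless cycle of length at least 4;
- the link of a vertex of degree $d$ is a 2-sphere with $3d-6$ edges and $2d-4$ triangles.

We prove the following sharper statement.

**Theorem 5.** *Let $M$ be a connected closed flag 3-manifold that is not a join of two cycles. Let $\Delta$ be its maximum degree, and put $\ell=\Delta-6$ and $m=n-\Delta-2$. Then*
$$\gamma_2\le \ell m-\min(\ell,m).$$

*Deduction of Theorem 1.* Since $\ell+m=\gamma_1$, Theorem 5 gives
$$\gamma_2\le\max\{(\ell-1)m,\ \ell(m-1)\}\le(\gamma_1-1)^2/4$$
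for every connected $M$ that is not a join of two cycles. Including joins, every connected $M$ has $\gamma_1\ge0$ and $\gamma_2\le\gamma_1^2/4$. If $M$ has components $M_1,\dots,M_r$ with $r\ge2$, then $\sum\gamma_1(M_i)\le\gamma_1(M)-8$. Hence
$$\gamma_2(M)\le\sum\gamma_2(M_i)\le\tfrac14\Big(\sum\gamma_1(M_i)\Big)^2\le\tfrac14(\gamma_1(M)-1)^2 .\qquad\square$$

For the rest of this section, $M$ is as in Theorem 5.

**Lemma 6.** *Every edge link has at most $\Delta-3$ vertices. In particular $\ell\ge1$.*

*Proof.* Suppose some edge link $C$ has $|C|\ge\Delta-2$, and let $xy$ be any edge with link $C$. The cycle $C$ cuts the sphere $\operatorname{lk}x$ into the disc $y*C$ and a second disc. The second disc has an interior vertex, because $C$ is chordless and $|C|\ge4$. Since $\deg x\le|C|+2$, it has exactly one interior vertex $y'$, and so it equals $y'*C$. Thus $xy'$ also has link $C$.

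It follows that the edges with link $C$ contain a cycle $C'$. Then $M$ contains the 3-sphere $C*C'$. As $M$ is a connected closed 3-manifold, $M=C*C'$, a contradiction. $\square$

### 2.1 The defect

Fix a vertex $v$ of degree $\Delta$. Let $L=\operatorname{lk}v$, and let $A$ be the set of vertices outside $L\cup\{v\}$. Then $|A|=m+1$.

Deleting the open star of $v$ leaves a compact connected 3-manifold bounded by the sphere $L$. This manifold has Euler characteristic 1, and its interior deformation retracts onto $A$. Hence $A$ is connected and $\chi(A)=1$.

For $X\subseteq A$ put $\varepsilon(X)=\sum_{u\in X}(\Delta-\deg u)\ge0$. Counting the edges inside $L$ and the edges meeting $A\cup\{v\}$ gives
$$f_1=(3\Delta-6)+(m+2)\Delta-\varepsilon(A)-e(A).$$
Equivalently,
$$\gamma_2=\ell m-D,\qquad\text{where}\quad D=e(A)-m+\varepsilon(A). \tag{2}$$
We show that $D\ge m$ if $A$ has no triangle, and that $D\ge\ell$ otherwise.

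Suppose $A$ has no triangle. Then $A$ is a connected graph with Euler characteristic 1, so it is a tree with $m$ edges. Each of the $2\Delta-4$ triangles of $L$ lies in exactly one tetrahedron meeting $A$. Every other tetrahedron meeting $A$ meets it in an edge. By Lemma 6,
$$\sum_{u\in A}(2\deg u-4)=(2\Delta-4)+2\sum_{\rho\text{ edge of }A}|\operatorname{lk}\rho|\le(2\Delta-4)+2m(\Delta-3).$$
The left side equals $(m+1)(2\Delta-4)-2\varepsilon(A)$. Hence $D=\varepsilon(A)\ge m$.

### 2.2 The case of a triangle

Now fix a triangle $T\subseteq A$. Let $L_j$ be the set of vertices of $L$ with exactly $j$ neighbours in $T$. Let $\alpha=2-|L_3|$ be the number of vertices of $\operatorname{lk}T$ that lie in $A$, and put
$$\omega=\alpha+|L_1|+2|L_0| .$$
Then $e(T,L)=2\Delta+2-\omega$.

Let $K$ range over the components of $A\setminus T$. We have
$$e(A)=3+e(T,A\setminus T)+\sum_K e(K),\qquad m=2+\sum_K|K|,$$
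$$\varepsilon(T)=3\Delta-6-e(T,A\setminus T)-e(T,L).$$
Substituting in (2) gives
$$D=\ell-1+\omega+\sum_K\big(e(K)-|K|+\varepsilon(K)\big).$$

Call $K$ *tight* if it is a tree all of whose vertices have degree $\Delta$ in $M$. A tight component contributes $-1$ to the sum, and any other component contributes at least $0$. Let $k$ be the number of tight components. To obtain $D\ge\ell$ it suffices to prove
$$\omega>k. \tag{3}$$

We first check that $\omega\ge1$, which settles the case $k=0$. This is clear if $\alpha\ge1$. Otherwise take $w\in L_3$. For each edge $\rho$ of $T$, the triangle $\rho\cup\{w\}$ has two common neighbours, one of which is in $T$. So at most three neighbours of $w$ lie in $L_2\cup L_3$. But $w$ has $|\operatorname{lk}(vw)|\ge4$ neighbours in $L$. Hence $L_0\cup L_1\neq\emptyset$ and $\omega\ge1$.

For $k\ge1$ we count certain edges of $L$. The link of an edge $\rho$ of $L$ consists of $v$, two vertices of $L$, and a nonempty path in $A$. We say that $\rho$ *belongs to* $K$ if this path lies in $K$. An edge belongs to at most one component, and such an edge has no common neighbour in $T$.

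**Lemma 7.** *Let $K$ be tight. Let $\alpha_K=|K\cap\operatorname{lk}T|$, and let $z_K$ be the number of vertices of $L_0$ with a neighbour in $K$. Then at least $\ell+1-\alpha_K+2z_K$ edges of $L$ belong to $K$.*

*Proof.* All neighbours of $K$ outside $K$ lie in $L\cup T$. For a nonempty face $\rho\subseteq L\cup T$, let $c(\rho)$ be the number of components of the forest $K\cap\operatorname{lk}\rho$. This equals its number of vertices minus its number of edges. Put
$$p=\sum_{w\in L}c(w),\qquad \tau_j=\sum_{\rho\subseteq T,\ \dim\rho=j}c(\rho),\qquad h=\tau_0-\tau_1+\tau_2 .$$
Let $F_j$ be the number of tetrahedra with one vertex in $K$, $j$ vertices in $T$ and $3-j$ vertices in $L$.

*(a) We have $h\ge1$.* A vertex of $K$ contributes $1$ to $h$ if it has a neighbour in $T$, and $0$ otherwise. An edge of $K$ contributes $-1$ if it has a common neighbour in $T$, and $0$ otherwise. So $h$ is the Euler characteristic of a subforest of $K$. This subforest is nonempty because $A$ is connected.

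*(b) We have $p+h\ge\Delta-1-\alpha_K$.* Let $S$ be the sum of $|\operatorname{lk}\rho|$ over the $|K|-1$ edges $\rho$ of $K$. These links avoid $K$, since $K$ has no triangle. Double counting and Lemma 6 give
$$p+\tau_0=|K|\Delta-2(|K|-1)-S\ \ge\ \Delta+|K|-1. \tag{4}$$
A vertex of $K$ outside $\operatorname{lk}T$ lies in the link of at most one edge of $T$. Thus $\tau_1\le|K|+2\alpha_K$. Also $\tau_2=\alpha_K$, and (b) follows.

*(c) We have $F_0+F_1=2(p+h)-4$.* Counting the tetrahedra at the vertices of $K$ and using the equality in (4), we get
$$F_0+F_1+F_2+F_3=|K|(2\Delta-4)-2S=2(p+\tau_0)-4 .$$
For an edge $\rho\subseteq L\cup T$, the set $K$ meets the cycle $\operatorname{lk}\rho$ in $c(\rho)$ paths. So $\rho$ lies in exactly $2c(\rho)$ tetrahedra that have exactly one vertex in $K$. Summing over the edges of $T$ gives $F_2+3F_3=2\tau_1$. Since $F_3=\tau_2$, we get $F_2+F_3=2(\tau_1-\tau_2)$, and (c) follows.

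*(d) We have $F_1\le p-z_K$.* Let $w\in L\setminus L_0$, and let $P$ be a component of $K\cap\operatorname{lk}w$. In the 2-sphere $\operatorname{lk}w$, the three sets
$$P,\qquad T\cap\operatorname{lk}w,\qquad L\cap\operatorname{lk}w=\operatorname{lk}(vw)$$
are disjoint and connected.

At most two triangles of $\operatorname{lk}w$ meet all three sets. Indeed, given three such triangles, place a new vertex inside each and join it to the corners. Contracting the three sets then produces a $K_{3,3}$ minor in a planar graph, which is impossible.

Hence $w$ lies in at most $2c(w)$ of the tetrahedra counted by $F_1$. Each of these tetrahedra has two vertices in $L\setminus L_0$. So $F_1\le\sum_{w\in L\setminus L_0}c(w)\le p-z_K$.

*Conclusion.* Consider the paths in which $K$ meets the cycles $\operatorname{lk}\rho$, as $\rho$ ranges over the edges of $L$. By the observation in (c), there are $(3F_0+F_1)/2$ of them. At most $F_1$ of them are next to a vertex of $T$ on their cycle. Each remaining path is bounded at both ends by vertices of $L$. It is therefore all of $A\cap\operatorname{lk}\rho$, and $\rho$ belongs to $K$. By (a)–(d), the number of edges belonging to $K$ is at least
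$$\frac{3F_0-F_1}{2}=3(p+h)-6-2F_1\ \ge\ (p+h)+2h-6+2z_K\ \ge\ \Delta-5-\alpha_K+2z_K .$$
Since $\Delta-5=\ell+1$, the lemma follows. $\square$

We now prove (3) for $k\ge1$. Let $E$ be the set of edges belonging to tight components. Let $z\le|L_0|$ be the number of vertices of $L_0$ with a neighbour in some tight component. By Lemma 7,
$$|E|\ge k(\ell+1)-\alpha+2z .$$

The two ends of an edge of $E$ have no common neighbour in $T$, so at least one end lies in $L_0\cup L_1$.

- Let $w\in L_1$, with neighbour $u\in T$. The vertices $v$, $u$ and those of $\operatorname{lk}(uw)$ are at least six distinct neighbours of $w$. None of them is joined to $w$ by an edge of $E$. So $w$ lies on at most $\Delta-6=\ell$ edges of $E$.
- A vertex $w\in L_0$ lies on at most $|\operatorname{lk}(vw)|\le\ell+3$ edges of $E$. It lies on none unless it is counted by $z$.

Thus $|E|\le\ell|L_1|+(\ell+3)z$. Comparing the two bounds and using $\ell\ge1$, we obtain
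$$k(\ell+1)\le\alpha+\ell|L_1|+(\ell+1)|L_0|\le\ell\,\omega .$$
This gives $\omega>k$. Theorems 5 and 1 are proved. $\blacksquare$

## 3. Proof of Theorem 3

A *homology $d$-manifold* is a $d$-dimensional complex in which the link of every nonempty face $\rho$ has the integral homology of $S^{d-|\rho|}$. It is a *homology sphere* if it also has the homology of $S^d$. Links of nonempty faces are homology spheres. In dimensions 0 and 1 these are pairs of points and cycles.

Write $K_r(3)$ for the complete $r$-partite graph with parts of size 3. We use four standard facts.

- **(F1)** A flag homology $d$-sphere has at least $2d+2$ vertices [5, Lemma 2.1.14].
- **(F2)** The graph of a flag homology $(2r-2)$-sphere contains no $K_r(3)$. This follows from the van Kampen–Flores theorem; see [3, Section 2.1].
- **(F3)** A homology $d$-manifold that is a subcomplex of a triangulated $d$-sphere, $d\ge1$, is the whole sphere. Indeed, in both complexes every ridge lies in exactly two facets, and the facets of the sphere are connected through ridges.
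- **(F4)** (Erdős–Simonovits stability [7].) Let $H$ be a fixed graph of chromatic number $s+1$. An $H$-free graph with $n$ vertices and at least $\frac{s-1}{2s}n^2-o(n^2)$ edges can be made $s$-partite by deleting $o(n^2)$ edges.

Suppose the theorem fails, and take a sequence of counterexamples $M$ with $n\to\infty$. All asymptotic notation refers to this sequence. Put $q=n/s$.

### Step 1. A partition

Choose a partition $V_1,\dots,V_s$ of the vertices that minimizes the number $I$ of *inner* edges, that is, edges inside a part. Inner neighbours and inner triangles are defined in the same way. A *missing pair* is a nonadjacent pair of vertices in different parts. Let $b$ be the number of missing pairs.

We have $f_1=\sum_{i<j}|V_i||V_j|-b+I$, so the hypothesis gives
$$b\le I-n+(2-\eta)q. \tag{5}$$
By (F2), the graph contains no cone over $K_s(3)$. Hence (F4) gives $I=o(n^2)$. It follows that $b=o(n^2)$ and $|V_i|=(1+o(1))q$.

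The maximum inner degree is $o(n)$. To see this, suppose a vertex has at least $\delta n$ inner neighbours, for a fixed $\delta>0$. By minimality of $I$, it has at least $\delta n$ neighbours in every part. Since $b=o(n^2)$, three random neighbours from each part form a $K_s(3)$ with probability $1-o(1)$. This contradicts (F2).

Let $X$ be the set of vertices lying in more than $q/(10s)$ missing pairs. Then $|X|=o(n)$. Choosing vertices outside $X$ greedily, we see that any set of at most four vertices of $V_i\setminus X$ is completely joined to a copy of $K_{s-1}(3)$ outside $V_i$. Applying (F2) to links of vertices and of triangles shows that
$$V_i\setminus X\ \text{ has maximum degree at most 2 and has no triangle.}$$
Therefore $I\le n+o(n)|X|$. Together with (5) and $b\ge|X|q/(20s)$, this gives
$$|X|=O(1),\qquad b\le(2-\eta+o(1))q. \tag{6}$$

Let $Y$ consist of $X$ and all inner neighbours of vertices of $X$. Then $Y$ has $o(n)$ vertices and spans $o(n)$ inner edges. Every inner triangle meets $X$ and lies in $Y$. So there are $o(n)$ inner triangles.

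### Step 2. A random facet

Choose $u_i\in V_i$ independently and uniformly at random. With probability $1-o(1)$, these $s$ vertices avoid $Y$ and form a face. By (F1), the link of this face has at least $2s$ vertices. Each of them is an inner neighbour of some $u_i$, and each $u_i$ has at most two inner neighbours. So each $u_i$ has exactly two.

Call a vertex *regular* if it lies outside $Y$ and has exactly two inner neighbours. We have just shown that all but $o(n)$ vertices are regular.

Orient the paths and cycles that make up each $V_i\setminus X$. Extend the successor map to a permutation $\pi$ of the vertices that preserves every $V_i$. The inner neighbours of a regular vertex $u$ are then $\pi u$ and $\pi^{-1}u$, and these two are not adjacent.

Let $R=R(n)$ be an integer tending to infinity so slowly that $R^2=o(n)$, and that the numbers of irregular vertices and of inner triangles are both $o(n/R)$. Call a vertex *heavy* if it lies in more than $R$ missing pairs, and *light* otherwise. Put
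$$e_i=\{u_i,\pi u_i\},\qquad U_i=\{u_i,\pi u_i,\dots,\pi^Ru_i\},\qquad \sigma=\bigcup_i e_i,\qquad \sigma_{ij}=\sigma\setminus(e_i\cup e_j).$$
Let $Z$ be the set of vertices that form a missing pair with some vertex of $\sigma$.

Each $\pi^ru_i$ is uniform on $V_i$. Hence each of the following holds with probability $1-o(1)$.

1. *All vertices of $\bigcup_i U_i$ are regular, and there is no missing pair among them.* The failure probability is $o(1)+O(R^2b/n^2)$.
2. *All vertices of $\sigma$ are light, and $|Z|\le q/2$.* There are at most $2b/R=o(n)$ heavy vertices, and $\mathbb E|Z|=O(b/n)=O(1)$.
3. *No light vertex forms missing pairs with vertices of two different $e_i$.* The failure probability is $n\cdot O(R^2/n^2)$.
4. *For $i\ne j$, no facet consists of $\sigma_{ij}$, a triangle in $V_j$ and a vertex of $U_i$.* Given $\sigma_{ij}$, each of the $o(n/R)$ inner triangles can be completed to such a facet by at most two vertices, and $u_i$ is independent of $\sigma_{ij}$.

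Let $W$ be the number of missing pairs consisting of a heavy vertex and a light vertex of $\sigma$. Each missing pair is counted with probability at most $(2+o(1))/q$. By (6), $\mathbb EW\le4-2\eta+o(1)$. By Markov's inequality, $W\le3$ with probability at least $\eta/2-o(1)$. Fix an outcome for which properties 1–4 hold and $W\le3$.

By property 1, $\sigma$ is a facet, and $e_j$ has no common neighbour in $V_j$. Hence
$$C_i:=\operatorname{lk}(\sigma\setminus e_i)$$
is a chordless cycle with vertex set $V_i\setminus Z$.

We also have $|U_i|=R+1$. Otherwise $U_i$ would be a $\pi$-orbit of regular vertices, and so a whole component of $V_i$. It would then contain $C_i$, whereas $|C_i|\ge|V_i|-q/2>R$.

**Claim.** *Every $z\in Z$ is heavy and forms at least two missing pairs with vertices of $\sigma$.*

If $z$ forms missing pairs with vertices of two different $e_i$, this follows from property 3. Otherwise $z\in V_j$ forms missing pairs with vertices of only one $e_i$, where $i\ne j$. In particular, $z$ is adjacent to all of $\sigma_{ij}$.

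Suppose $z$ is adjacent to some $u\in U_i$. The link of the face $\sigma_{ij}\cup\{u,z\}$ is a cycle of length at least 4 in $V_i\cup V_j$. By property 4, it has no edge inside $V_j$. So it has at least two vertices in $V_i$, and these must be $\pi u$ and $\pi^{-1}u$. Thus $z$ is adjacent to both of them.

Repeating this along $U_i$ shows that $z$ is adjacent to both vertices of $e_i$, a contradiction. So $z$ has no neighbour in $U_i$, which proves the claim.

By the claim and property 2, $2|Z|\le W\le3$. Hence $|Z|\le1$.

### Step 3. At most one exceptional vertex

The complex $M\setminus Z$ is a subcomplex of the sphere $J=C_1*\dots*C_s$. If $Z=\emptyset$, then $M=J$ by (F3). So let $Z=\{z\}$.

Call an edge of $J$ *absent* if it is not an edge of $M$. Some edge is absent. Otherwise $J\subseteq M$, and a facet of $\operatorname{lk}z$ would lie in three facets of $M$.

If $x\in C_k$ is not adjacent to $z$, then $\operatorname{lk}_Mx\subseteq\operatorname{lk}_Jx$. By (F3) the two links are equal, so the closed star of $x$ in $J$ contains no absent edge. In other words:

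> $(*)$ If $x\in C_k$ is not adjacent to $z$, then every absent edge has an end in $C_k$, and this end is neither $x$ nor a neighbour of $x$.

For every $k$ we have $z\notin\operatorname{lk}(\sigma\setminus e_k)$. So $z$ has non-neighbours in at least two of the cycles, say $C_1$ and $C_2$. By $(*)$, every absent edge joins $C_1$ to $C_2$, and $z$ is adjacent to all of $C_3,\dots,C_s$.

We finish as in [2, Proposition 4.2]. For $i=1,2$ let $P_i\subsetneq C_i$ be the set of neighbours of $z$ in $C_i$. Then $P_1\cup P_2$ is the 2-dimensional link of $\sigma_{12}\cup\{z\}$, so it contains no $K_{3,3}$.

By $(*)$, each $P_i$ contains three consecutive vertices of $C_i$. Call a vertex of $P_i$ an *endpoint* if it has a neighbour in $C_i\setminus P_i$. Again by $(*)$, every absent edge joins a non-endpoint of $P_1$ to a non-endpoint of $P_2$.

Three endpoints of $P_i$ and any three vertices of $P_{3-i}$ would form a $K_{3,3}$. So $P_i$ has at most two endpoints, and it is therefore a single path. An edge of $M$ between interior vertices of $P_1$ and $P_2$ would form a $K_{3,3}$ together with the four endpoints. So the absent edges are exactly those between the two interiors.

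Thus $M$ is a modified join, contrary to its choice as a counterexample. $\blacksquare$

## 4. Proof of Corollary 4, and sharpness of Theorem 1

Consider a modified join with $c_i=|C_i|$ and $a_i=|P_i|$, so that $\sum c_i=n-1$. It has
$$\begin{aligned}
f_1&=\sum_{i<j}c_ic_j+\sum_ic_i-(a_1-2)(a_2-2)+a_1+a_2+\sum_{i\ge3}c_i\\
&=e\big(K_{c_1+1,\,c_2+1,\,c_3,\dots,c_s}\big)+4-(a_1-3)(a_2-3)\\
&\le t_s(n+1)+4 .
\end{aligned}$$
Since $t_s(n+1)=\frac{s-1}{2s}n^2+n-\frac ns+O(1)$, Theorem 3 with $\eta=1/2$ gives the upper bound in Corollary 4.

For the lower bound, let $n\ge6s-1$. Take $a_1=a_2=3$, and take $c_1+1,c_2+1,c_3,\dots,c_s$ as equal as possible. This modified join is the stellar subdivision of $C_1*\dots*C_s$ at an edge between $C_1$ and $C_2$. So it is a flag sphere, and it has exactly $t_s(n+1)+4$ edges.

It is not a join of cycles. Since $c_1,c_2\ge5$, the complement of its graph is connected on the set formed by $C_1$, $C_2$ and the new vertex. In a join of cycles this set would lie in a single factor, but it contains a triangle. This proves Corollary 4.

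For $s=2$ the example has $\lfloor(n^2+2n+17)/4\rfloor$ edges. Hence Theorem 1 is sharp for every $n\ge11$. $\blacksquare$
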